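\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chk}{\operatorname{ch}_{\Delta\le k}}
\newcommand{\chik}{\chi_{\Delta\le k}}
\newcommand{\chn}{\operatorname{ch}_{|V|\le n}}

\title{Colouring graphs with local connectivity\\ in place of maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has \emph{maximal local connectivity $k$} if no two of its vertices are joined by more than $k$ internally disjoint paths. Such a graph may have arbitrarily large maximum degree. We prove that if it is triangle-free, then its chromatic number is at most $(1+o(1))k/\ln k$. This extends the Johansson--Molloy bound on the chromatic number from maximum degree to local connectivity, with no loss in the leading constant.

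The result follows from a general transfer theorem: every $K_r$-free graph $G$ with maximal local connectivity $k$ has an induced subgraph of maximum degree at most $k$ whose choice number is at least $\chi(G)-O(k^{1-\varepsilon})$, where $\varepsilon>0$ depends only on $r$. We show that the error can be linear in $k$ when large cliques are allowed. For maximal local edge-connectivity $k$, no restriction on cliques is needed: the error is at most $2\sqrt{k}+1$, even for choosability, and it is at most $2$ for chromatic numbers above $k/2+2$. Finally, for all fixed $c$ and $k$, we determine the complexity of \textsc{$c$-colourability} for graphs with maximal local edge-connectivity $k$.
\end{abstract}

\section{Introduction}

We study how much of the theory of colouring graphs of bounded degree survives when the bound on the degree is replaced by a bound on connectivity. Brooks' theorem is the first result of that theory, but for graphs without large cliques much stronger bounds hold. The following theorem of Molloy~\cite{Molloy} sharpens one of Johansson~\cite{Johansson}. We write $\ch(G)$ for the choice number, or list chromatic number, of $G$.

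\begin{theorem}[Molloy, 2019]
\label{molloy}
Let $G$ be a triangle-free graph with maximum degree at most $k$. Then $\ch(G)\le(1+o(1))k/\ln k$ as $k\to\infty$.
\end{theorem}

For distinct vertices $x$ and $y$, let $\kappa(x,y)$ be the largest number of internally disjoint $xy$-paths, and let $\lambda(x,y)$ be the largest number of edge-disjoint $xy$-paths. Aboulker, Brettell, Havet, Marx and Trotignon~\cite{ABHMT} investigated colouring in the following classes:
\begin{itemize}
  \item $\mathcal{C}_0^k$: every vertex has degree at most $k$;
  \item $\mathcal{C}_1^k$: $\lambda(x,y)\le k$ whenever $x\ne y$ (\emph{maximal local edge-connectivity $k$});
  \item $\mathcal{C}_2^k$: $\kappa(x,y)\le k$ whenever $x\ne y$ (\emph{maximal local connectivity $k$});
  \item $\mathcal{C}_3^k$: $\kappa(x,y)\le k$ whenever $x$ and $y$ are adjacent.
\end{itemize}
Each class is contained in the next. They showed that Brooks' theorem has an analogue for the $k$-connected members of $\mathcal{C}_1^k$, but that deciding $3$-colourability is already NP-complete in $\mathcal{C}_2^3$. Our first main result shows that the bound of Theorem~\ref{molloy} nevertheless reaches $\mathcal{C}_2^k$.

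\begin{theorem}
\label{main}
Let $G$ be a triangle-free graph with maximal local connectivity $k$. Then $\chi(G)\le(1+o(1))k/\ln k$ as $k\to\infty$.
\end{theorem}

\noindent
In other words, a triangle-free graph with chromatic number $c$ has two vertices joined by at least $(1-o(1))c\ln c$ internally disjoint paths. This is best possible up to a factor of $2+o(1)$, even for graphs of maximum degree $k$ and large girth~\cite{Bollobas}.

Theorem~\ref{main} is a case of a general principle. Let $\chik(G)$ and $\chk(G)$ denote the largest chromatic number and the largest choice number, respectively, of an induced subgraph of $G$ with maximum degree at most $k$.

\begin{theorem}
\label{transfer}
For each $r\ge3$ there is a constant $c_r$ with the following property. Let $G$ be a $K_r$-free graph with maximal local connectivity $k$, for $k\ge2$. Then
\[
  \chi(G)\le\chk(G)+c_r\,k^{1-\frac1{5r-9}}\ln k.
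\]
\end{theorem}

\noindent
The error term is $o(k/\ln k)$, so Theorem~\ref{main} follows from Theorems~\ref{molloy} and~\ref{transfer}. Any improvement of the constant in Theorem~\ref{molloy} would carry over in the same way.

For fixed $r\ge4$, the choice number of a $K_r$-free graph with maximum degree at most $k$ is $O(k\ln\ln k/\ln k)$~\cite{Molloy}. Hence the same bound holds for the chromatic number of the $K_r$-free graphs in $\mathcal{C}_2^k$. A recent preprint~\cite{OpenAI} improves the bound for maximum degree to $O(k/\ln k)$, settling a conjecture of Alon, Krivelevich and Sudakov~\cite{AKS}. Combined with Theorem~\ref{transfer}, that result gives the following.

\begin{corollary}
For fixed $r\ge 4$, every $K_r$-free graph with maximal local connectivity $k$ has chromatic number $O(k/\ln k)$.
\end{corollary}

We derive Theorem~\ref{transfer} from a structure theorem, which makes no assumption on cliques. A \emph{$t$-layering} of a graph is an ordered partition of its vertex set into \emph{layers}, such that every vertex has at most $t$ neighbours in the union of the layers preceding its own.

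\begin{theorem}
\label{structure}
Let $G$ be a graph with maximal local connectivity $k$, and let $t$ be an integer with $1\le t\le k$. Then $V(G)$ can be partitioned into sets $R$, $S_0$ and $S_1$ such that
\begin{enumerate}[label=\rm (\roman*)]
  \item $G[R]$ has a $t$-layering in which every layer induces a graph of maximum degree at most $k$, and
  \item each of $G[S_0]$ and $G[S_1]$ has a $t$-layering in which every layer has at most $10^4k^5/t^4$ vertices.
\end{enumerate}
\end{theorem}

\noindent
When $t$ is a little smaller than $k$, the layers in (ii) have not many more than $k$ vertices. A $K_r$-free graph of that order needs far fewer than $k/\ln k$ colours, so $S_0$ and $S_1$ can be given colours of their own at negligible cost. This is the only point at which we use the absence of large cliques. Some such hypothesis is necessary:

\begin{proposition}
\label{example}
For every positive multiple $k$ of $11$, there is a graph $G$ with maximal local connectivity $k$ such that $\chi(G)\ge\chk(G)+k/44$.
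\end{proposition}

Edge-connectivity behaves better, and the proofs are easier.

\begin{theorem}
\label{edge}
Let $G$ be a graph with maximal local edge-connectivity $k$, for $k\ge1$. Then
\begin{enumerate}[label=\rm (\roman*)]
  \item $\ch(G)\le\chk(G)+2\sqrt{k}+1$, and
  \item $\chi(G)\le\max\{\chik(G),\lceil k/2\rceil\}+2$.
\end{enumerate}
\end{theorem}

\noindent
By (i), Theorem~\ref{molloy} holds verbatim in $\mathcal{C}_1^k$. Reed~\cite{Reed} conjectured that $\chi(G)\le\lceil(k+1+\omega(G))/2\rceil$ for every $G\in\mathcal{C}_0^k$. By (ii), his conjecture implies the same bound, plus $2$, for every $G\in\mathcal{C}_1^k$.

The additive constant in (ii) cannot be dropped, and this has an algorithmic counterpart. For large fixed $k$, Molloy and Reed~\cite{MolloyReed} showed that \textsc{$c$-colourability} is polynomial-time solvable in $\mathcal{C}_0^k$ for $c$ down to about $k-\sqrt{k}$. In $\mathcal{C}_1^k$, the problem is polynomial-time solvable for $c\ge k$, by a theorem of Stiebitz and Toft~\cite{StiebitzToft}. It is hard in every other non-trivial case:

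\begin{proposition}
\label{npc}
For fixed $k>c\ge3$, the problem of deciding if a graph with maximal local edge-connectivity $k$ is $c$-colourable is NP-complete.
\end{proposition}

We now describe the closest earlier work. A theorem of Mader~\cite{Mader73} implies that the graphs in $\mathcal{C}_3^k$ are $k$-degenerate, and hence $(k+1)$-colourable. Extending~\cite{ABHMT}, Stiebitz and Toft~\cite{StiebitzToft} characterised the graphs in $\mathcal{C}_1^k$ that need $k+1$ colours, and Bastida and Brettell~\cite{BastidaBrettell} studied $k$-choosability in that class. These results concern the saving of a single colour.

Degeneracy alone cannot give Theorem~\ref{main}, because Zykov's graphs~\cite{Zykov} include $k$-degenerate triangle-free graphs with chromatic number $k+1$. The same graphs show that the theorem fails if we only exclude $(k+1)$-connected subgraphs. Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ} recently proved bounds of Johansson's type for degenerate locally sparse graphs under further hypotheses, such as a bound on the order or the exclusion of a complete bipartite subgraph. The order of magnitude in Theorem~\ref{main} can probably be extracted from their work. To our knowledge, neither the leading constant nor a transfer theorem was known.

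Our proof of Theorem~\ref{structure} has two steps. The first uses unbreakable tree-decompositions~\cite{Cygan}, in the spirit of Wei{\ss}auer's description of graphs with no large set of pairwise inseparable vertices~\cite{Weissauer}. The second adapts the construction of tree-partitions in~\cite{DingOporowski,DistelWood}, with a bound on the number of common neighbours taking the place of a bound on the degree.

Two natural extensions remain open. Our proof gives $R$, $S_0$ and $S_1$ disjoint sets of colours, so it does not bound the choice number.

\begin{question}
Is every triangle-free graph with maximal local connectivity $k$ also $(1+o(1))k/\ln k$-choosable?
\end{question}

\noindent
The proof also uses the bound on $\kappa(x,y)$ for non-adjacent $x$ and $y$, so it does not cover $\mathcal{C}_3^k$.

\begin{question}
Does every triangle-free graph in $\mathcal{C}_3^k$ have chromatic number $O(k/\ln k)$?
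\end{question}

The rest of the paper is organised as follows. Section~\ref{secprelim} collects definitions and known results. Section~\ref{secedge} treats local edge-connectivity, and contains the proofs of Theorem~\ref{edge} and Proposition~\ref{npc}. In Section~\ref{secvertex}, which can be read independently of Section~\ref{secedge}, we prove Theorems~\ref{structure} and~\ref{transfer}. The construction for Proposition~\ref{example} is given in Section~\ref{seccliques}.

\section{Preliminaries}
\label{secprelim}

All graphs are finite and simple. For a set $U$ of vertices, $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$; these are the \emph{neighbours} of $U$. An edge \emph{leaves} $U$ if it has exactly one end in $U$. The closed neighbourhood of a vertex $v$ is denoted $N[v]$. Parts of a partition may be empty.

A \emph{separation} of $G$ is a pair $(A,B)$ of sets with union $V(G)$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$.

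A \emph{tree-decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $\beta(x)\subseteq V(G)$ for each node $x$ of $T$, such that every edge of $G$ has both ends in some bag, and the nodes whose bags contain a given vertex form a non-empty subtree. We always fix a root of $T$. The \emph{adhesion set} $\sigma(x)$ is the intersection of $\beta(x)$ with the bag of the parent of $x$, and is empty for the root. The sets $\beta(x)\setminus\sigma(x)$ partition $V(G)$. Suppose that a vertex $u\in\beta(y)\setminus\sigma(y)$ is adjacent to a vertex of $\beta(x)\setminus\sigma(x)$, where $x\ne y$. Then one of $x$ and $y$ is an ancestor of the other, and if $y$ is the ancestor, then $u\in\sigma(x)$.

We use the following three results.

\begin{theorem}[Gomory and Hu~\cite{GomoryHu}]
\label{gh}
For every graph $G$ there is a tree $T$ on $V(G)$ such that, for each edge $xy$ of $T$, exactly $\lambda(x,y)$ edges of $G$ join the two components of $T-xy$.
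\end{theorem}

\begin{theorem}[Cygan et al.~\cite{Cygan}]
\label{unbreakable}
Let $G$ be a connected graph and let $h\ge1$. Then $G$ has a tree-decomposition in which every adhesion set has at most $h$ vertices, and such that, for every bag $\beta(x)$ and every separation $(A,B)$ of $G$ of order at most $h$, either $|A\cap\beta(x)|\le h$ or $|B\cap\beta(x)|\le h$.
\end{theorem}

\begin{lemma}[Robertson and Seymour~\cite{RobertsonSeymour}]
\label{balanced}
Let $G$ have a tree-decomposition whose bags have at most $w$ vertices, and let $M\subseteq V(G)$. Then $G$ has a separation $(A,B)$ of order at most $w$ such that each of $A\setminus B$ and $B\setminus A$ contains at most $\frac23|M|$ vertices of $M$.
\end{lemma}

We also need two simple facts about list colouring. The second is standard.

\begin{lemma}
\label{layers}
If $G$ has a $t$-layering in which every layer induces an $\ell$-choosable graph, then $G$ is $(\ell+t)$-choosable.
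\end{lemma}
\begin{proof}
Colour the layers in order. When a layer is reached, each of its vertices has lost at most $t$ colours from its list.
\end{proof}

\begin{lemma}
\label{small}
For fixed $r\ge3$, every $K_r$-free graph $G$ with at most $n$ vertices, where $n\ge2$, satisfies $\ch(G)=O(n^{(r-2)/(r-1)}\ln n)$.
\end{lemma}
\begin{proof}
By the Erd\H{o}s--Szekeres bound on Ramsey numbers, a $K_r$-free graph on $m$ vertices has a stable set of size $\lfloor m^{1/(r-1)}\rfloor$. So the number of vertices can be halved by deleting $O(m^{(r-2)/(r-1)})$ stable sets. Summing a geometric series, we see that $V(G)$ has a partition into $s=O(n^{(r-2)/(r-1)})$ stable sets.

Suppose that every list has more than $s\ln n$ colours. Assign each colour to one of the $s$ stable sets, uniformly and independently at random. A given vertex has no colour of its list assigned to its own set with probability less than $1/n$. Hence, for some assignment, every vertex has such a colour, and these colours form a proper colouring.
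\end{proof}

\section{Graphs with maximal local edge-connectivity $k$}
\label{secedge}

In this section we prove Theorem~\ref{edge} and Proposition~\ref{npc}. We begin by isolating one vertex of large degree, as is done for $k$-connected graphs in~\cite{ABHMT}.

\begin{lemma}
\label{leaf}
Let $G$ be a graph with maximal local edge-connectivity $k$ and a vertex of degree more than $k$. Then there is a set $U\subseteq V(G)$ such that at most $k$ edges leave $U$, exactly one vertex $v$ of $U$ has degree more than $k$ in $G$, and some vertex of $U\setminus\{v\}$ has no neighbour outside $U$.
\end{lemma}
\begin{proof}
Root the tree given by Theorem~\ref{gh}. Among the vertices of degree more than $k$ in $G$, let $v$ be farthest from the root, and let $U$ consist of $v$ and its descendants. The first two conditions hold. If every vertex of $U\setminus\{v\}$ had a neighbour outside $U$, then the degree of $v$ would be at most the number of edges leaving $U$, a contradiction.
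\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
(i) Let $t=\lfloor2\sqrt{k}+1\rfloor$. By Lemma~\ref{layers}, it suffices to find a $t$-layering of $G$ in which every layer induces a graph of maximum degree at most $k$. We use induction on $|V(G)|$. If $G$ has maximum degree at most $k$, one layer will do.

Otherwise, let $U$ and $v$ be as in Lemma~\ref{leaf}. Let $Z$ consist of $v$ and the vertices of $U$ with more than $\sqrt{k}$ neighbours outside $U$. Then $|Z|\le\sqrt{k}+1$, and $U\setminus Z$ is non-empty. Each vertex of $U\setminus Z$ has degree at most $k$, and has at most $t$ neighbours outside $U\setminus Z$. So we may append $U\setminus Z$ to a suitable layering of $G-(U\setminus Z)$.

\smallskip
(ii) Let $c$ be an integer with $c\ge\chik(G)+2$ and $k\le2c-4$. We show that $G$ is $c$-colourable, by induction on $|V(G)|$. We may again assume that there are $U$ and $v$ as in Lemma~\ref{leaf}. The graph $G[U]-v$ is $(c-2)$-colourable, so $G[U]$ is $(c-1)$-colourable.

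Once the vertices outside $U$ are coloured, we say that a subset of $U$ \emph{sees} a colour if it has a neighbour of that colour outside $U$. We will match stable subsets of $U$, called \emph{classes}, to colours that they do not see. By Hall's theorem, $m$ classes can be matched to $m$ colours in this way unless there are $a$ classes that all see the same $b$ colours, with $a+b=m+1$. Such an obstruction uses at least $ab$ edges leaving $U$.

Suppose first that some $z\in U$ has at least $c$ neighbours outside $U$. By induction, $G-(U\setminus\{z\})$ has a $c$-colouring. Partition $U\setminus\{z\}$ into $c-1$ classes. They are incident to at most $k-c\le c-4$ of the edges leaving $U$, whereas an obstruction needs at least $c-1$ edges. So they can be matched to the $c-1$ colours other than that of $z$, and $G$ is $c$-colourable.

Now suppose that there is no such vertex. Take a $c$-colouring of $G-U$, and partition $U$ into $c$ classes, one of which is empty. If $a+b=c+1$ and $a,b\ge2$, then $ab\ge2c-2>k$. So it is enough to ensure that no class sees every colour, and that no colour is seen by every class. Because of the empty class, we are done unless some class $Y$ sees every colour.

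In that case, at most $c-4$ of the edges leaving $U$ have no end in $Y$. Since $k<2c$, some colour is seen by exactly one vertex $y$ of $Y$. Move $y$ to the empty class. Now neither $\{y\}$ nor $Y\setminus\{y\}$ sees every colour. The other $c-2$ classes are incident to at most $c-4$ of the edges leaving $U$, so none of them sees every colour, and one of them sees no colour. Hence the matching exists.
\end{proof}

A single vertex of large degree is enough to make colouring hard.

\begin{proof}[Proof of Proposition~\ref{npc}]
The problem is in NP, and we may assume that $k=c+1$. For $c=3$, it is NP-complete even for graphs of maximum degree $4$~\cite{GJS}, so let $c\ge4$. We reduce from the satisfiability problem in which each clause has two or three literals on distinct variables, and each variable occurs at most three times. This problem is NP-complete~\cite{Tovey}.

For each clause take a copy of $K_c$, and label one of its vertices with each literal of the clause. Join every two vertices that carry complementary literals. Finally, add a vertex $v$ adjacent to all the unlabelled vertices. Every vertex other than $v$ has degree at most $c+1$, so the resulting graph $G$ is in $\mathcal{C}_1^{c+1}$.

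In a $c$-colouring of $G$, each copy of $K_c$ has a vertex with the colour of $v$, and this vertex is labelled. No two of these labels are complementary, so the formula is satisfiable.

Conversely, given a satisfying assignment, give colour $1$ to $v$ and to one vertex with a true literal in each clause. The remaining labelled vertices induce a graph with maximum degree at most $3$. It contains no $K_4$, since its edges within clauses form a matching and its other edges form a forest. By Brooks' theorem, it can be coloured with $2$, $3$ and $4$. The unlabelled vertices of each copy of $K_c$ then take the colours not yet used on that copy.
\end{proof}

\section{Graphs with maximal local connectivity $k$}
\label{secvertex}

We now prove Theorems~\ref{structure} and~\ref{transfer}. The argument of the previous section does not apply here. A set of vertices with only $k$ neighbours may send far more than $k$ edges to them, and each of its vertices may be adjacent to vertices of every colour. We show that the vertices for which this can happen induce a graph of small treewidth, and then we deal with that graph separately.

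\begin{lemma}
\label{onehigh}
Let $G$ be a connected graph with maximal local connectivity $k$, and consider a tree-decomposition given by Theorem~\ref{unbreakable} with $h=k+1$. Then each bag contains at most one vertex with more than $k$ neighbours in that bag.
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ are two such vertices of $\beta(x)$. We find a separation $(A,B)$ of order at most $k+1$ with $N[u]\subseteq A$ and $N[v]\subseteq B$. Then both $A$ and $B$ contain at least $k+2$ vertices of $\beta(x)$, contradicting the choice of the tree-decomposition.

If $u$ and $v$ are non-adjacent, then by Menger's theorem there is a set $Z\subseteq V(G)\setminus\{u,v\}$ of at most $k$ vertices that separates them. Let $C$ be the vertex set of the component of $G-Z$ containing $u$, and take $A=C\cup Z$ and $B=V(G)\setminus C$.

If $u$ and $v$ are adjacent, then there is a set $Z\subseteq V(G)\setminus\{u,v\}$ of at most $k-1$ vertices that separates them in $G-uv$. Let $C$ be the vertex set of the component of $(G-uv)-Z$ containing $u$, and take $A=C\cup Z\cup\{v\}$ and $B=(V(G)\setminus C)\cup\{u\}$. Here $A\cap B=Z\cup\{u,v\}$.
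\end{proof}

\begin{proposition}
\label{firststep}
Let $G$ be a graph with maximal local connectivity $k$, and let $t$ be an integer with $1\le t\le k$. Then $V(G)$ can be partitioned into sets $R$ and $S$ such that
\begin{enumerate}[label=\rm (\roman*)]
  \item $G[R]$ has a $t$-layering in which every layer induces a graph of maximum degree at most $k$, and
  \item $G[S]$ has a tree-decomposition whose bags have at most $5k^2/t$ vertices.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $G$ is connected. Take a tree-decomposition as in Lemma~\ref{onehigh}. For each node $x$, put a vertex of $\beta(x)\setminus\sigma(x)$ in $S$ if it has more than $t$ neighbours in $\sigma(x)$, or more than $k$ neighbours in $\beta(x)$. Let $R=V(G)\setminus S$.

For (i), take the sets $R\cap(\beta(x)\setminus\sigma(x))$ as layers, in non-decreasing order of the depth of $x$. A vertex in the layer of $x$ has at most $k$ neighbours in that layer. Its neighbours in earlier layers all lie in $\sigma(x)$, so there are at most $t$ of them.

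For (ii), we use the bags $S\cap\beta(x)$. Fix $x$, and let $D$ be the set of vertices of $\beta(x)$ with more than $k$ neighbours in $\beta(x)$. By Lemma~\ref{onehigh}, $|D|\le1$. A vertex of $S\cap\beta(x)$ that is not in $\sigma(x)\cup D$ has at least $t+1$ neighbours in $\sigma(x)$, and so at least $t$ neighbours in $\sigma(x)\setminus D$. The set $\sigma(x)\setminus D$ has at most $k+1$ vertices, each with at most $k$ neighbours in $\beta(x)$. Therefore
\[
  |S\cap\beta(x)|\le(k+1)+1+\frac{k(k+1)}{t}\le\frac{5k^2}{t}. \qedhere
\]
\end{proof}

Treewidth alone does not give the bound we need on $\chi(G[S])$, since the bags have more than $k$ vertices. We also use the fact that two vertices of $G$ have at most $k$ common neighbours. First we need a version of a familiar separator lemma.

\begin{lemma}
\label{closure}
Let $H$ have a tree-decomposition whose bags have at most $w$ vertices, where $w\ge1$, and let $M\subseteq V(H)$. Then there is a set $Z$ with $M\subseteq Z\subseteq V(H)$ and $|Z|\le3|M|$ such that every component of $H-Z$ has at most $9w$ neighbours.
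\end{lemma}
\begin{proof}
If $|M|\le9w$, take $Z=M$. We prove by induction on $|M|$ that, whenever $|M|\ge3w$, we can also ensure that $|Z|\le3|M|-6w$. The choice $Z=M$ does so when $3w\le|M|\le9w$.

Let $|M|>9w$, and let $(A,B)$ be a separation given by Lemma~\ref{balanced}. Put
\[
  M_A=(M\cap A)\cup(A\cap B)\qquad\text{and}\qquad M_B=(M\cap B)\cup(A\cap B).
\]
Each of these sets has at least $|M|/3>3w$ vertices, and at most $\frac23|M|+w<|M|$ vertices. Moreover, $|M_A|+|M_B|\le|M|+2w$. Apply the induction hypothesis to $M_A$ in $H[A]$ and to $M_B$ in $H[B]$, obtaining $Z_A$ and $Z_B$, and let $Z=Z_A\cup Z_B$. Then
\[
  |Z|\le3(|M|+2w)-12w=3|M|-6w.
\]
Both $Z_A$ and $Z_B$ contain $A\cap B$. So every component of $H-Z$ is a component of $H[A]-Z_A$ or of $H[B]-Z_B$, and has the same neighbours there as in $H$.
\end{proof}

\begin{proposition}
\label{secondstep}
Let $k,t,w\ge1$, and let $H$ have a tree-decomposition whose bags have at most $w$ vertices. Suppose that every two vertices of $H$ have at most $k$ common neighbours. Then $V(H)$ can be partitioned into sets $S_0$ and $S_1$ such that each $H[S_i]$ has a $t$-layering in which every layer has at most $3(9w+1+81kw^2/t^2)$ vertices.
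\end{proposition}
\begin{proof}
We define a nested family of vertex sets, called \emph{regions}. Each region $C$ induces a connected graph, satisfies $|N(C)|\le9w$, and has a non-empty subset $L(C)$ called its layer. The regions of depth $0$ are the vertex sets of the components of $H$.

Given a region $C$, let $X=N(C)$. Let $Y$ consist of the vertices of $C$ with more than $t$ neighbours in $X$, together with one arbitrary vertex of $C$. Each vertex of the first kind is a common neighbour of at least $\binom{t+1}{2}$ pairs of vertices of $X$. Hence
\[
  |Y|\le1+k\binom{|X|}{2}\Big/\binom{t+1}{2}\le1+\frac{81kw^2}{t^2}.
\]
Apply Lemma~\ref{closure} to the set $X\cup Y$ in the graph $H[C\cup X]$, obtaining a set $Z$, and let $L(C)=Z\cap C$. Then $Y\subseteq L(C)$, and $|L(C)|\le3(|X|+|Y|)$, which is within the required bound.

The \emph{children} of $C$ are the vertex sets of the components of $H[C\setminus L(C)]$. They are regions, of depth one more than $C$. Indeed, each child is the vertex set of a component of $H[C\cup X]-Z$, and all its neighbours in $H$ lie in $C\cup X$, so it has at most $9w$ neighbours.

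The layers partition $V(H)$. Let $S_i$ be the union of the layers of the regions whose depth is congruent to $i$ modulo $2$, and arrange these layers in non-decreasing order of depth. We check that this is a $t$-layering of $H[S_i]$.

Let $v\in L(C')$, where $C'$ has depth $d$. No edge joins distinct regions of the same depth, so a neighbour of $v$ in an earlier layer of $S_i$ lies in a layer of depth at most $d-2$. In particular, we may assume that $C'$ is the child of a region $C$. Layers of depth at most $d-2$ are disjoint from $C$, which has depth $d-1$. So all such neighbours of $v$ lie in $N(C)$. Since $v\in C\setminus L(C)$, the vertex $v$ has at most $t$ neighbours in $N(C)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $R$ and $S$ be given by Proposition~\ref{firststep}. Common neighbours of two vertices give internally disjoint paths between them, so every two vertices of $G$ have at most $k$ common neighbours. Apply Proposition~\ref{secondstep} to $G[S]$ with $w=\lfloor5k^2/t\rfloor$. Since $t\le k$, each of the resulting layers has at most
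\[
  3\left(\frac{45k^2}{t}+1+\frac{2025k^5}{t^4}\right)\le\frac{10^4k^5}{t^4}
\]
vertices.
\end{proof}

Let $\chn(G)$ denote the largest choice number of an induced subgraph of $G$ with at most $n$ vertices. The next bound holds without any assumption on cliques.

\begin{corollary}
\label{general}
Let $G$ be a graph with maximal local connectivity $k$, let $t$ be an integer with $1\le t\le k$, and let $n=10^4k^5/t^4$. Then
\[
  \chi(G)\le\chk(G)+2\chn(G)+3t.
\]
\end{corollary}
\begin{proof}
Take $R$, $S_0$ and $S_1$ from Theorem~\ref{structure}. By Lemma~\ref{layers}, $\chi(G[R])\le\chk(G)+t$ and $\chi(G[S_i])\le\chn(G)+t$ for $i\in\{0,1\}$. Use disjoint sets of colours on the three parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Apply Corollary~\ref{general} with $t=\lceil k^{(5r-10)/(5r-9)}\rceil$. Then $n\le10^4k^{(5r-5)/(5r-9)}$. Since $G$ is $K_r$-free, Lemma~\ref{small} gives
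\[
  \chn(G)=O\bigl(n^{(r-2)/(r-1)}\ln n\bigr)=O\bigl(k^{(5r-10)/(5r-9)}\ln k\bigr),
\]
where the constants depend only on $r$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{molloy}, $\chk(G)\le(1+o(1))k/\ln k$. By Theorem~\ref{transfer} with $r=3$, we have $\chi(G)\le\chk(G)+O(k^{5/6}\ln k)$.
\end{proof}

\section{Graphs with large cliques}
\label{seccliques}

In this section we prove Proposition~\ref{example}. It shows that the term $\chn(G)$ in Corollary~\ref{general} cannot be omitted, and that neither part of Theorem~\ref{edge} extends to $\mathcal{C}_2^k$.

For $q\ge1$, a \emph{gadget} consists of a clique on $8q$ vertices, called its \emph{core}, and $2q$ \emph{terminals} $x_1,\dotsc,x_q,y_1,\dotsc,y_q$. The core has distinguished vertices $z_1,\dotsc,z_q$. Each of $x_j$ and $y_j$ is adjacent to every vertex of the core except $z_j$. The sets $\{x_1,\dotsc,x_q\}$ and $\{y_1,\dotsc,y_q\}$ are cliques, and there are no other edges. Thus each \emph{triple} $\{x_j,y_j,z_j\}$ is stable.

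\begin{lemma}
\label{gadget}
\leavevmode
\begin{enumerate}[label=\rm (\roman*)]
  \item In a colouring of a gadget with $8q+e$ colours, there are at most $2e$ indices $j$ for which $x_j$ and $y_j$ have different colours.
  \item A gadget can be coloured from any lists in which the core vertices have at least $8q$ colours and the terminals have at least $7q$ colours.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each of $x_j$ and $y_j$ has either the colour of $z_j$, or one of the $e$ colours missing from the core. The latter occurs at most $e$ times in each of the two cliques of terminals.

(ii) We use the ``small pot'' argument of Kierstead~\cite{Kierstead}. For a set $W$ of vertices, let $L(W)$ be the union of their lists. Choose $W$ maximal with $|L(W)|<|W|$, or let $W=\emptyset$ if there is no such set. By maximality and Hall's theorem, the vertices outside $W$ can be given distinct colours not in $L(W)$.

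It remains to colour $W$. We have $|L(W)|<10q$, so for each triple meeting $W$, the lists of its members in $W$ have at least $8q+7q+7q-2\cdot10q=2q$ colours in common. Give these members one common colour, using distinct colours for distinct triples. At most $7q$ vertices of $W$ remain. They are all in the core, and each has at least $7q$ unused colours, so they can be given distinct colours.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Let $k=11q$. Take vertices $a_{ij}$, $b_{ij}$ and $c_{ij}$ for $i,j\in\{1,\dotsc,q\}$. For each $i$, add a \emph{row gadget} with a new core, whose terminals are $x_j=a_{ij}$ and $y_j=b_{ij}$. For each $j$, add a \emph{column gadget} with a new core, whose terminals are $x_i=c_{ij}$ and $y_i=b_{ij}$. Finally, add all the edges $a_{ij}c_{ij}$. Call the resulting graph $G$.

First we show that $G$ has maximal local connectivity $k$. Every vertex other than the $b_{ij}$ has degree less than $10q$. So consider distinct vertices $b=b_{ij}$ and $b'=b_{i'j'}$; by symmetry, we may assume that $j\ne j'$. Let $A$ consist of $b$ and the core of the $j$th column gadget. The neighbours of $A$ are terminals of that gadget, core vertices of the $i$th row gadget, or vertices $b_{il}$. Hence $|N(A)|\le2q+8q+q=k$. The vertex $b'$ is not in $A$, and has no neighbour in $A\setminus\{b\}$. So every $bb'$-path other than a single edge has an internal vertex in $N(A)\setminus\{b'\}$, while if $bb'$ is an edge then $b'\in N(A)$. Thus $\kappa(b,b')\le k$.

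Next, suppose that $G$ is coloured with $8q+e$ colours. For each of the $q^2$ pairs $(i,j)$, the vertices $a_{ij}$ and $c_{ij}$ have different colours, so one of them differs in colour from $b_{ij}$. By Lemma~\ref{gadget}(i), each of the $2q$ gadgets accounts for at most $2e$ such pairs. Hence $4eq\ge q^2$, and $\chi(G)\ge8q+q/4$.

It remains to show that an induced subgraph $H$ of $G$ with maximum degree at most $k$ is $8q$-choosable. Call a gadget \emph{large} if $H$ contains more than $6q$ vertices of its core. No vertex of $H$ is a terminal of two large gadgets, for it would have degree at least $12q$.

Delete from $H$ the core vertices of the gadgets that are not large. Each of these has degree less than $8q$ in $H$. Then delete the terminals that belong to no large gadget, which now have degree at most $2q$. The deleted vertices can be coloured greedily at the end, in reverse order.

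The remaining vertices are partitioned among the large gadgets, and we colour these parts one at a time. A core vertex has no neighbour in another part, and a terminal has at most $q$ such neighbours. So Lemma~\ref{gadget}(ii) applies at each step. Therefore $\chk(G)\le8q$, and $\chi(G)\ge\chk(G)+k/44$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHMT}
P.~Aboulker, N.~Brettell, F.~Havet, D.~Marx, and N.~Trotignon.
Colouring graphs with constraints on connectivity.
\emph{J. Graph Theory}, 85:814--838, 2017.

\bibitem{AKS}
N.~Alon, M.~Krivelevich, and B.~Sudakov.
Coloring graphs with sparse neighborhoods.
\emph{J. Combin. Theory Ser. B}, 77:73--82, 1999.

\bibitem{BastidaBrettell}
S.~Bastida and N.~Brettell.
A Brooks-type theorem for the $k$-choosability of graphs with maximum local edge-connectivity $k$.
arXiv:2603.17113, 2026.

\bibitem{Bollobas}
B.~Bollob\'as.
Chromatic number, girth and maximal degree.
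\emph{Discrete Math.}, 24:311--314, 1978.

\bibitem{BFSSZ}
D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov, and S.~Zhang.
Coloring small locally sparse degenerate graphs and related problems.
arXiv:2601.15245, 2026.

\bibitem{Cygan}
M.~Cygan, P.~Komosa, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh, and M.~Wahlstr\"om.
Randomized contractions meet lean decompositions.
\emph{ACM Trans. Algorithms}, 17(1):Article 6, 2021.

\bibitem{DingOporowski}
G.~Ding and B.~Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20:481--499, 1995.

\bibitem{DistelWood}
M.~Distel and D.~R. Wood.
Tree-partitions with small bounded degree trees.
arXiv:2210.12577, 2022.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem{GomoryHu}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
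\emph{J. Soc. Indust. Appl. Math.}, 9:551--570, 1961.

\bibitem{Johansson}
A.~Johansson.
Asymptotic choice number for triangle free graphs.
DIMACS technical report, 1996.

\bibitem{Kierstead}
H.~A. Kierstead.
On the choosability of complete multipartite graphs with part size three.
\emph{Discrete Math.}, 211:255--259, 2000.

\bibitem{Mader73}
W.~Mader.
Grad und lokaler Zusammenhang in endlichen Graphen.
\emph{Math. Ann.}, 205:9--11, 1973.

\bibitem{Molloy}
M.~Molloy.
The list chromatic number of graphs with small clique number.
\emph{J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{MolloyReed}
M.~Molloy and B.~Reed.
Colouring graphs when the number of colours is almost the maximum degree.
\emph{J. Combin. Theory Ser. B}, 109:134--195, 2014.

\bibitem{OpenAI}
OpenAI.
Correspondence coloring graphs with a forbidden clique.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Reed}
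B.~Reed.
$\omega$, $\Delta$, and $\chi$.
\emph{J. Graph Theory}, 27:177--212, 1998.

\bibitem{RobertsonSeymour}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{J. Algorithms}, 7:309--322, 1986.

\bibitem{StiebitzToft}
M.~Stiebitz and B.~Toft.
A Brooks type theorem for the maximum local edge connectivity.
\emph{Electron. J. Combin.}, 25(1):P1.50, 2018.

\bibitem{Tovey}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.}, 8:85--89, 1984.

\bibitem{Weissauer}
D.~Wei{\ss}auer.
On the block number of graphs.
\emph{SIAM J. Discrete Math.}, 33:346--357, 2019.

\bibitem{Zykov}
A.~A. Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
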